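# Effective isometries of periodic shells: a proof by one boundary integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassar and Weber proved that the effective surface of a slowly modulated periodic shell mechanism satisfies a quasilinear second-order PDE. We give a short, self-contained proof in the same generality, including surfaces that are not graphs and surfaces with straight or curved creases. We show that the left side of the PDE equals a normal vector times a single integral around one unit cell. That integral vanishes by Green's theorem. Its integrand involves only derivatives along the curve of integration, so creases need no jump conditions.

## 1. The theorem

We use the setting of [1, §3].

**Surfaces.** Take the unit cell to be $P=[0,1]^2$. A rectangular cell reduces to this case by rescaling the coordinates, which preserves both conclusions of the theorem. The cell is cut into finitely many closed *faces* with piecewise smooth boundaries, and this decomposition is extended periodically.

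A map is *piecewise smooth* if it is continuous and is smooth on each closed face. Write $\partial_j=\partial/\partial u_j$. A *surface* is a piecewise smooth map $x:\mathbb R^2\to\mathbb R^3$ with $\partial_1x,\partial_2x$ linearly independent on each face. It is *periodic* if it is the sum of an injective linear map and a $\mathbb Z^2$-periodic map.

A *flex*, or infinitesimal isometry, of a surface $c$ is a piecewise smooth map $f$ such that
$$\partial_ic\cdot\partial_jf+\partial_jc\cdot\partial_if=0\qquad(i,j=1,2).$$

**Modes.** A *mode* of a periodic surface $x$ is a continuously differentiable family of periodic surfaces isometric to $x$:
$$b(t,u)=u_1p_1(t)+u_2p_2(t)+\tilde b(t,u),\qquad \partial_ib\cdot\partial_jb=\partial_ix\cdot\partial_jx,$$
with $\tilde b$ periodic in $u$. As in [1], the velocity $\dot b=\partial b/\partial t$ is piecewise smooth and $\partial/\partial t$ commutes with $\partial_j$. Hence $\dot b(t,\cdot)$ is a flex of $b(t,\cdot)$. The *effective metric* and *effective strain* are
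$$I_{ij}=p_i\cdot p_j,\qquad E_{ij}=\tfrac12\dot I_{ij}.$$

**Effective isometries.** Let $U$ range over a plane domain, and write $D_i=\partial/\partial U_i$. For a map $Y(U)$ into $\mathbb R^3$, put $Y_j=D_jY$ and $Y_{ij}=D_iD_jY$. We call $Y$ a *unimodal effective isometry of mode $b$* if there are maps
$$y^\epsilon(U)=Y(U)+\epsilon z^1(U,U/\epsilon)+\epsilon^2z^2(U,U/\epsilon),$$
with $z^1(U,u)$ and $z^2(U,u)$ periodic in $u$, such that
$$z^1(U,u)=R(U)\,b(\theta(U),u)-u_1Y_1(U)-u_2Y_2(U)+T(U)\tag{H1}$$
and, uniformly off the creases,
$$(D_iy^\epsilon\cdot D_jy^\epsilon)(U)-(\partial_ix\cdot\partial_jx)(U/\epsilon)=O(\epsilon^2).\tag{H2}$$
Here $Y,z^1,z^2$ are piecewise smooth. The scalar $\theta$, the matrix $R\in O(3)$ and the vector $T$ are piecewise differentiable.

As in [1], equations in $U$ are understood inside the pieces. Near such a point, $Y$ is smooth and $\theta,R$ are differentiable. The maps $z^1,z^2$ are continuous there, and smooth in $(U,u)$ as $u$ ranges over any one face.

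**Theorem** (Nassar–Weber [1, Theorem 2]). *A unimodal effective isometry $Y$ of mode $b$ satisfies*
$$Y_i\cdot Y_j=I_{ij}(\theta)\tag{A}$$
*and*
$$E_{22}(\theta)\,Y_{11}-2E_{12}(\theta)\,Y_{12}+E_{11}(\theta)\,Y_{22}=0.\tag{B}$$

## 2. Previous work and what is new

The normal component of (B) relates the effective Poisson's ratio to the ratio of normal curvatures. It was first found for particular origami patterns, including the Miura-ori [2, 3] and the eggbox [4].

To my knowledge, the only earlier proof of the full theorem is the original one [1]. It introduces admissible rotation fields and a differential operator acting on them. It proves that this operator is self-adjoint by analysing jumps across creases, and deduces a solvability condition for an inhomogeneous cell problem. It then checks (B) by projecting onto the three vectors $p_1,p_2,\dot p_1\times\dot p_2$, with a further argument when these are not a basis.

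Later work gives scalar relations between strain and curvature in the linear theory:

- Nassar [5] treats effective membrane and bending modes of piecewise smooth surfaces.
- Sun, Feng, Santangelo and Rocklin [6] obtain a symplectic relation between any two flexes that deform all cells alike. They use a duality between rotations and equilibrium stresses, together with a work integral around a cell. Creases are treated in a separate extension.
- Nassar [7] obtains such a symplectic structure from the static–geometric analogy and the Hill–Mandel lemma.

These relations correspond to the normal component of (B). The theorem also has tangential components, and it concerns finite deformations in which $\theta$ varies from cell to cell.

**What is new.** The proof below rests on the exact formula
$$\boxed{\;E_{22}Y_{11}-2E_{12}Y_{12}+E_{11}Y_{22}=\left(\oint_{\partial P}\frac{\det(c',f',v')}{|c'|^2}\,ds\right)Y_1\times Y_2\;}\tag{$*$}$$
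Here $c$ is the local periodic surface, $f$ is the velocity of the mode, and $v$ is the first correction to $c$ seen on magnifying $y^\epsilon$. Primes denote derivatives along $\partial P$. Three observations make the proof short.

1. The correction $v$ is an exact flex of $c$, even when $\theta$ varies. So there is no inhomogeneous cell problem, adjoint operator or cell average.
2. The integrand is determined by the restrictions of continuous maps to a curve. So there are no admissibility or jump conditions.
3. One vector identity gives all three components of (B). So there is no choice of basis and no degenerate case.

**Credit.** The integral in $(*)$ is the symplectic form of Millson–Zombro [8] for curves and of Kapovich–Millson [9] for polygons. Its vanishing on the boundary of a flexing polyhedral surface was conjectured by Agol and proved by Anan'in and Korshunov [10]. The Lemma below is the piecewise smooth version, and we prove it directly. Its one integration by parts does the job that self-adjointness does in [1]. A related integral around a cell is used in [6]. The scalar relation $k_1\cdot q_2=k_2\cdot q_1$, which follows from Steps 1 and 2 below, also occurs in [1]. Rotation fields of flexes are classical [11].

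No cited result is used in the proof.

## 3. A boundary integral that vanishes

**Lemma.** *If $f$ and $v$ are flexes of a surface $c$, then*
$$\oint_{\partial P}\frac{\det(c',f',v')}{|c'|^2}\,ds=0 .$$

*Proof.* The integral along an arc depends only on the restrictions of $c,f,v$ to that arc. It is independent of the parametrization, except that it changes sign with the orientation. Since $c,f,v$ are continuous, interior edges cancel when we add the integrals around all the faces. It therefore suffices to treat one face, where everything is smooth.

On a face there are smooth vector fields $\omega,w$ with
$$\partial_jf=\omega\times\partial_jc,\qquad \partial_jv=w\times\partial_jc .$$
Indeed, at each point the flex equations are three independent linear conditions on $(\partial_1f,\partial_2f)\in\mathbb R^6$. The linear map $\omega\mapsto(\omega\times\partial_1c,\ \omega\times\partial_2c)$ sends $\mathbb R^3$ injectively into their solution space, hence onto it, and it has a left inverse that depends smoothly on $u$.

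The identity $(\omega\times c')\times(w\times c')=\det(\omega,w,c')\,c'$ shows that the integrand equals $\det(\omega,w,c')$. By Green's theorem, its integral around the face is the integral over the face of
$$
\begin{aligned}
&\partial_1\det(\omega,w,\partial_2c)-\partial_2\det(\omega,w,\partial_1c)\\
&\qquad=\omega\cdot(\partial_1w\times\partial_2c-\partial_2w\times\partial_1c)-w\cdot(\partial_1\omega\times\partial_2c-\partial_2\omega\times\partial_1c).
\end{aligned}
$$
The two brackets equal $\partial_1\partial_2v-\partial_2\partial_1v$ and $\partial_1\partial_2f-\partial_2\partial_1f$, so both vanish. ∎

## 4. Proof of the theorem

Since $z^1$ is periodic in $u$, the part of (H1) that is linear in $u$ vanishes. Thus $Y_j=Rp_j(\theta)$, which gives (A).

Put
$$c(U,u)=R\,b(\theta,u),\qquad f(U,u)=R\,\dot b(\theta,u),\qquad q_j=R\,\dot p_j(\theta).$$
For each $U$, the periodic surface $c$ is isometric to $x$, and $f$ is a flex of $c$. With $e_1,e_2$ the standard basis of $\mathbb R^2$,
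$$f(u+e_j)-f(u)=q_j,\qquad 2E_{ij}(\theta)=q_i\cdot Y_j+q_j\cdot Y_i .$$

The matrix $(D_iR)R^{T}$ is skew, so it acts as the cross product with a vector $k_i$. Writing $\theta_i=D_i\theta$, the chain rule gives
$$D_i\partial_jc=k_i\times\partial_jc+\theta_i\,\partial_jf,\tag{1}$$
$$Y_{ij}=k_i\times Y_j+\theta_i\,q_j.\tag{2}$$

Fix a point $U$ inside a piece.

### Step 1. Magnifying $y^\epsilon$ gives a second flex

Define
$$v=\tfrac12\sum_{i,j}u_iu_jY_{ij}+\sum_iu_iD_iz^1+z^2 .$$
This map is piecewise smooth in $u$. By (H1), $\partial_jc=Y_j+\partial_jz^1$. Therefore
$$\partial_jv=a_j+\sum_iu_i\,D_i\partial_jc,\tag{3}$$
where $a_j=D_jz^1+\partial_jz^2$ is periodic in $u$.

Choose points $U^\epsilon\in\epsilon\mathbb Z^2$ tending to $U$, and let $u$ be interior to a face. The chain rule and periodicity, followed by Taylor's formula and (3), give
$$
\begin{aligned}
(D_jy^\epsilon)(U^\epsilon+\epsilon u)&=(\partial_jc+\epsilon a_j)(U^\epsilon+\epsilon u,\,u)+O(\epsilon^2)\\
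&=(\partial_jc+\epsilon\,\partial_jv)(U^\epsilon,u)+O(\epsilon^2).
\end{aligned}
$$
Insert this into (H2). The terms of order zero cancel because $c$ is isometric to $x$. This leaves
$$\epsilon\,(\partial_ic\cdot\partial_jv+\partial_jc\cdot\partial_iv)(U^\epsilon,u)=O(\epsilon^2).$$
Divide by $\epsilon$ and let $\epsilon\to0$. We find that $v(U,\cdot)$ is a flex of $c(U,\cdot)$.

By the Lemma, the integral in $(*)$ is zero. It remains to prove $(*)$.

### Step 2. Evaluating the integral

On a side of $P$ parametrized by $u_j$, the integrand is
$$\eta_j=\frac{\det(\partial_jc,\partial_jf,\partial_jv)}{|\partial_jc|^2}.$$
Under the shift $u\mapsto u+e_i$, the vectors $\partial_jc$ and $\partial_jf$ are unchanged, while $\partial_jv$ increases by $D_i\partial_jc$, by (3). Using (1) and $\partial_jc\cdot\partial_jf=0$, we get
$$\eta_j(u+e_i)-\eta_j(u)=\frac{(\partial_jc\times\partial_jf)\cdot(k_i\times\partial_jc+\theta_i\,\partial_jf)}{|\partial_jc|^2}=-k_i\cdot\partial_jf .$$
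Orient $\partial P$ counterclockwise and pair its opposite sides:
$$
\begin{aligned}
\oint_{\partial P}\frac{\det(c',f',v')}{|c'|^2}\,ds&=\int_0^1k_2\cdot\partial_1f(s,0)\,ds-\int_0^1k_1\cdot\partial_2f(0,s)\,ds\\
&=k_2\cdot q_1-k_1\cdot q_2 .
\end{aligned}\tag{4}
$$

### Step 3. A vector identity

Let $L$ be the left side of (B). Put $N=Y_1\times Y_2$ and $d=\theta_1q_2-\theta_2q_1$. By (2), the equality $Y_{12}=Y_{21}$ reads $d=k_2\times Y_1-k_1\times Y_2$. Hence
$$d\cdot Y_i=k_i\cdot N\qquad(i=1,2).$$
Also, $(q\cdot Y_2)Y_1-(q\cdot Y_1)Y_2=q\times N$ for every vector $q$. Substituting (2) into $L$ now gives
$$
\begin{aligned}
L&=\big[(q_2\cdot Y_2)Y_{11}-(q_2\cdot Y_1)Y_{12}\big]-\big[(q_1\cdot Y_2)Y_{21}-(q_1\cdot Y_1)Y_{22}\big]\\
&=k_1\times(q_2\times N)-k_2\times(q_1\times N)+(d\cdot Y_2)\,q_1-(d\cdot Y_1)\,q_2\\
&=\big[k_1\times(q_2\times N)-(k_1\cdot N)\,q_2\big]-\big[k_2\times(q_1\times N)-(k_2\cdot N)\,q_1\big]\\
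&=(k_2\cdot q_1-k_1\cdot q_2)\,N .
\end{aligned}
$$
The last line uses $k\times(q\times N)=(k\cdot N)\,q-(k\cdot q)\,N$.

Together with (4), this is $(*)$. By Step 1, $L=0$, which is (B). ∎

## 5. Remarks

**Hypotheses used.** Hypothesis (H2) enters only at the end of Step 1, where an error $o(\epsilon)$ is enough. Formula $(*)$ does not use (H2) at all, so it gives the exact residual of the PDE for any ansatz of the form (H1). No nondegeneracy of $E$, of $\dot p_1,\dot p_2$ or of $\nabla\theta$ is needed, and $\det R$ may have either sign.

**The linear relation.** The same lines prove the membrane–bending relation of the linear theory, without stresses or a separate treatment of creases. Let $c$ be a periodic surface with period vectors $p_j$. Let $f$ be a flex with constant differences $f(u+e_j)-f(u)=q_j$, and put $2E_{ij}=q_i\cdot p_j+q_j\cdot p_i$. Let $v$ be a flex that deforms all cells alike, meaning that
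$$v(u+e_i)-v(u)=k_i\times c(u)+\text{const}$$
for constant vectors $k_i$. The second lattice differences of $v$ are its effective curvature vectors $V_{ij}=k_i\times p_j$. They are symmetric in $i,j$ because lattice differences commute. Apply the Lemma and Steps 2–3 with $\theta_i=0$ and with $p_j,V_{ij}$ in place of $Y_j,Y_{ij}$. This gives
$$E_{22}V_{11}-2E_{12}V_{12}+E_{11}V_{22}=0 .$$

## References

1. H. Nassar and A. Weber, *Effective isometries of periodic shells*, J. Mech. Phys. Solids 185 (2024), 105553. Numbering follows the arXiv version of October 2023.
2. M. Schenk and S. D. Guest, *Geometry of Miura-folded metamaterials*, Proc. Natl. Acad. Sci. USA 110 (2013), 3276–3281.
3. Z. Y. Wei, Z. V. Guo, L. Dudte, H. Y. Liang and L. Mahadevan, *Geometric mechanics of periodic pleated origami*, Phys. Rev. Lett. 110 (2013), 215501.
4. H. Nassar, A. Lebée and L. Monasse, *Curvature, metric and parametrization of origami tessellations: theory and application to the eggbox pattern*, Proc. R. Soc. A 473 (2017), 20160705.
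5. H. Nassar, *How periodic surfaces bend*, Phil. Trans. R. Soc. A 382 (2024), 20240016.
6. W. Sun, Y. Feng, C. D. Santangelo and D. Z. Rocklin, *Geometric mechanics of thin periodic surfaces*, arXiv:2510.04821.
7. H. Nassar, *A topological counting rule for shells*, arXiv:2510.10683.
8. J. J. Millson and B. Zombro, *A Kähler structure on the moduli space of isometric maps of a circle into Euclidean space*, Invent. Math. 123 (1996), 35–60.
9. M. Kapovich and J. J. Millson, *The symplectic geometry of polygons in Euclidean space*, J. Differential Geom. 44 (1996), 479–513.
10. S. Anan'in and D. Korshunov, *Moduli spaces of polygons and deformations of polyhedra with boundary*, arXiv:2208.05076.
11. M. Spivak, *A Comprehensive Introduction to Differential Geometry*, Vol. 5, 3rd ed., Publish or Perish, 1999, Chapter 12.
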